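\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opp}{\operatorname{opp}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\ba}{\mathsf a}
\newcommand{\bc}{\mathsf c}
\newcommand{\bd}{\mathsf d}
\newcommand{\bs}{\mathsf s}
\newcommand{\cyc}[1]{\langle #1\rangle}

\begin{document}

\title[PCC graphs with more than 200 vertices]{The planar graphs with positive combinatorial curvature and more than 200 vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Planar graph, combinatorial curvature, discharging, extremal graph}
\subjclass[2020]{05C10, 05C35}

\begin{abstract}
Ghidelli proved that a planar PCC graph has at most 208 vertices. We show that exactly six planar PCC graphs have more than 200 vertices: three have 208 and three have 204. The value 200 is attained. We also prove that a planar PCC graph has at most 184 faces and at most 390 edges, and both bounds are sharp. The proofs use discharging and need no computer.
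\end{abstract}
\maketitle

\section*{Introduction}

Draw a simple connected graph on the sphere and regard its faces as regular polygons. The \emph{combinatorial curvature} of a vertex is its angle defect divided by $2\pi$. The graph is a \emph{planar PCC graph} if every vertex has positive curvature and degree at least 3, and the graph is neither a prism nor an antiprism.

DeVos and Mohar \cite{DM} showed that such a graph has at most 3444 vertices and asked how large it can really be. Examples with 138 vertices were found in \cite{RBK}, and examples with 208 vertices by Nicholson and Sneddon \cite{NS}. A different graph with 208 vertices is due to Ghidelli \cite{Gh} and, independently, Oldridge \cite{Ol}. Oh \cite{Oh} reduced the upper bound to 380. Ghidelli \cite{Gh} then proved the sharp bound 208, and showed that no face has more than 41 sides. Sharp bounds are also known for cubic PCC graphs \cite{Ol} and for the number of positively curved vertices in graphs of nonnegative curvature \cite{HS}.

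The argument of \cite{Gh} compares the average curvature with $2/209$, and it does not describe the graphs with 208 or fewer vertices. As far as we know, the extremal graphs have not been classified, and no better bound was known for the remaining graphs. We prove that \emph{the bound 208 can be replaced by 200, with exactly six exceptions}. In particular there are exactly three largest graphs, and no graph has 201, 202, 203, 205, 206 or 207 vertices. The projective case follows. We also find the largest possible numbers of faces and edges. The statements are in Section~\ref{s:main}, and the exceptional graphs are described in Section~\ref{s:ex}. We claim no novelty for the examples; what is new is that the list is complete.

The method is discharging, and several ideas come from \cite{Gh}. These are the collection of charge on faces of odd size, the use of vertices near an 11-gon to pay for it, the side-by-side accounting on big faces, and the special role of the face vectors $(5,6,7)$ and $(3,3,5,7)$. Our main change is to compare the average curvature with the much larger number $2/192$. The discharging then fails at just two kinds of faces. A second count of the curvature shows that many failures can occur only if they determine the whole graph. From \cite{Gh} we use the bound 41 on face sizes, but not the bound 208.

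\section{Notation}

Throughout, $G$ is a planar PCC graph with $V$ vertices, $E$ edges and $F$ faces, of which $f_k$ have size $k$. Two embedded graphs are identified if a homeomorphism of the surface, possibly reversing orientation, takes one to the other. The curvature of a vertex is
\[
K(v)=1-\frac{\deg v}{2}+\sum_{\sigma\ni v}\frac1{|\sigma|},
\]
and Euler's formula gives $\sum_vK(v)=2$. Vertices and sides of a face are always counted along its boundary walk. If one occurs twice, the two occurrences are treated separately.

The \emph{type} of a vertex is the list of the sizes of its faces. As in \cite{Gh}, we write it in round brackets in increasing order, or in angle brackets in cyclic order, up to reversal. A vertex \emph{sees} $a,b,c$ if three consecutive faces around it have these sizes. An \emph{$(a,b)$-edge} lies between faces of sizes $a$ and $b$. A \emph{$k$-side} of a face is a side with a $k$-gon across it. The \emph{apex} of a 3-side is the third vertex of the adjacent triangle. If $x$ is a vertex of a triangle $\tau$, then $\opp(x,\tau)$ is the face across the side of $\tau$ opposite to $x$.

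A \emph{$\dia$-vertex} has type $(5,6,7)$ or $(3,3,5,7)$. A vertex is \emph{thin} if its type is one of
\[
(3,11,11),\quad(3,11,12),\quad(3,11,13),\quad(4,6,11),\quad(3,3,4,11).
\]
A face is \emph{large} if its size is at least 37, and $r$ denotes the number of large faces. The letter $h$ always stands for 12 or 13.

\section{Admissible vertices}

We rely on the following result.

\begin{theorem}[Ghidelli {\cite[Theorem 13.1 of the extended version]{Gh}}]
Every face of a planar PCC graph has size at most $41$.
\end{theorem}

Put $w(v)=96K(v)-1$, so that
\begin{equation}\label{e:sum}
\sum_v w(v)=192-V.
\end{equation}
Table~\ref{t:adm} lists the \emph{admissible} types, that is, those with $K>0$ (see \cite[Table 1]{DM}), together with their values of $w$. We use it constantly, without comment, to deduce the type of a vertex from the faces that it sees.

\begin{table}[ht]\centering
\begin{tabular}{lcc|lcc}
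\toprule
type & $k\le$ & $w-96/k$ & type & $k\le$ & $w-96/k$\\ \midrule
$(3,3,k)$&41&$15$&$(3,11,k)$&13&$-91/11$\\
$(3,4,k)$&41&$7$&$(4,4,k),\ (3,3,3,k)$&41&$-1$\\
$(3,5,k)$&41&$11/5$&$(4,5,k)$&19&$-29/5$\\
$(3,6,k)$&41&$-1$&$(4,6,k),\ (3,3,4,k)$&11&$-9$\\
$(3,7,k)$&41&$-23/7$&$(4,7,k)$&9&$-79/7$\\
$(3,8,k)$&23&$-5$&$(5,5,k)$&9&$-53/5$\\
$(3,9,k)$&17&$-19/3$&$(5,6,k),\ (3,3,5,k)$&7&$-69/5$\\
$(3,10,k)$&14&$-37/5$&$(3,4,4,k),\ (3,3,3,3,k)$&5&$-17$\\
\bottomrule
\end{tabular}
\caption{Admissible types; $k$ is the largest entry.}\label{t:adm}
\end{table}

\section{The main theorems and outline of the proof}\label{s:main}

Section~\ref{s:ex} describes a graph $R_{39}$ with 208 vertices and, for each matching $M$ of the cube, a graph $Q(M)$ with $192+4|M|$ vertices.

\begin{theorem}\label{main}
A planar PCC graph has more than $200$ vertices if and only if it is $R_{39}$ or $Q(M)$ with $|M|\in\{3,4\}$. There are exactly six such graphs, three with $208$ vertices and three with $204$. The value $200$ is attained.
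\end{theorem}

A \emph{projective PCC graph} is a simple graph, 2-cell embedded in the projective plane, whose lift to the sphere is a planar PCC graph.

\begin{corollary}\label{proj}
Exactly two projective PCC graphs have more than $100$ vertices, and both have $104$. The value $100$ is attained.
\end{corollary}

\begin{theorem}\label{faces}
Every planar PCC graph has $F\le184$ and $E\le390$. The graph $R_{39}$ attains both bounds, and it is the only one with $390$ edges.
\end{theorem}

Theorem~\ref{main} rests on two inequalities. In Section~\ref{s:13} we call a 13-gon \emph{rigid} if it has one particular neighbourhood. Let $p$ be the number of rigid 13-gons.

\begin{proposition}\label{p:first}
$V\le192+2p+8r$.
\end{proposition}

\begin{proposition}\label{p:second}
$f_{11}+12r\le24$.
\end{proposition}

Proposition~\ref{p:first} is proved in Sections~\ref{s:rules}--\ref{s:N}, and Proposition~\ref{p:second} in Section~\ref{s:second}. In Section~\ref{s:flowers} we show that rigid 13-gons force many 11-gons. As a result, $V>200$ forces equality in Proposition~\ref{p:second}, and this determines $G$. Theorem~\ref{faces} is proved in Section~\ref{s:faces} by running the discharging with other weights.

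\section{The discharging rules}\label{s:rules}

Each vertex starts with charge $w(v)$ and each face with charge 0. There are three steps; the third is given in Section~\ref{s:13}.

\subsection*{Step 1} Each rule is applied once for every edge or triangle that meets its conditions. The vertex that pays is always called $x$.

\begin{itemize}
\item[(R1)] Let $xu$ be a $(3,4)$- or $(4,6)$-edge, with $u$ of type $(3,3,4,11)$ or $(4,6,11)$. Then $x$ pays the 11-gon at $u$:
\begin{itemize}
\item $1/5$ if $x$ has type $(3,3,4,10)$;
\item $1$ if $x$ has type $(3,4,4,5)$;
\item $5/2$ if $x$ has type $\cyc{3,3,4,7}$;
\item $7/2$ if $x$ has type $(3,4,k)$ with $k\le13$, or any type other than $(3,4,4,5)$ with all entries at most 6.
\end{itemize}
\item[(R2)] Let $xu$ be a $(3,3)$-edge, with $u$ of type $(3,3,4,11)$ and $x$ of type $(3,3,k)$ or $(3,3,3,k)$, where $7\le k\le13$. Then $x$ pays 2 to the 11-gon at $u$, except that type $(3,3,3,13)$ pays $1/2$.
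\item[(R3)] Let $xu$ be a $(4,5)$-edge, with $u$ of type $(4,5,N)$, $17\le N\le19$. If all faces at $x$ have size at most 6, then $x$ pays $11/10$ to the $N$-gon.
\item[(R4)] Let $\tau$ be a triangle at $x$ and let $\sigma=\opp(x,\tau)$.
\begin{itemize}
\item[(a)] If $|\sigma|\ge14$ and $x$ has type $(3,a,b)$ with $6\le a\le b\le10$, then $x$ pays 2 to $\sigma$, except that type $(3,7,7)$ pays 7.
\item[(b)] Suppose that all faces at $x$ have size at most 7, and that the two faces next to $\tau$ at $x$ are both triangles or both pentagons. Then $x$ pays 1 to $\sigma$ if $|\sigma|=7$ and the other two vertices of $\tau$ are $\dia$-vertices, or if $|\sigma|\ge40$ and they both have type $(3,3,3,|\sigma|)$.
\end{itemize}
\item[(R5)] Let $u$ be a $\dia$-vertex. Let $xu$ be a $(5,6)$-edge with $x$ not a $\dia$-vertex, or a $(3,5)$-edge with $x$ of type $(3,5,k)$, $k\ge8$. Then $x$ pays 1 to the heptagon at $u$.
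\end{itemize}

\subsection*{Step 2} Each vertex passes what it has left to its 11-gons if it has any, otherwise to its face of size at least 12 if it has one, and otherwise to its heptagons. The charge is split equally if there are two recipients. A vertex with none of these faces keeps its charge. As the only exception, a vertex of type $(3,11,13)$ passes $-3/11$ to its 11-gon and $-8/13$ to its 13-gon.

Each face of size $k\ge11$ then sends $3/7$ across each of its 7-sides. Both ends of such a side have type $(3,7,k)$, and we book $3/14$ to each end.

\begin{lemma}\label{l:keep}
A vertex that keeps its charge ends with nonnegative charge.
\end{lemma}

\begin{proof}
Such a vertex has $K\ge1/90$, so $w>0$. Those that can pay are listed in Table~\ref{t:pay}. Except in the last three rows, the bound on the payments comes from counting the edges and triangles to which a rule can apply.

\begin{table}[ht]\centering
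\begin{tabular}{lcc}
\toprule
type (all entries at most 10 and different from 7)&$w\ge$&pays $\le$\\ \midrule
$(3,3,k),\ (3,4,k),\ (3,5,k),\ (3,3,4,5)$&$10$&$7$\\
$(4,4,5),\ (4,4,6),\ (4,5,5),\ (4,5,6)$&$10$&$7$\\
$(3,a,b)$ with $6\le a\le b$&$11/5$&$2$\\
$(5,5,6),\ (5,6,6),\ (3,3,5,5),\ (3,3,5,6)$&$11/5$&$2$\\
$(4,6,6),\ (3,3,4,6),\ (3,4,4,4)$&$7$&$7$\\
$(3,3,3,k)$&$43/5$&$8$\\
$(3,3,4,4),\ (3,3,3,3,3)$&$15$&$14$\\
$(3,3,4,10)$&$3/5$&$2/5$\\
$(3,4,4,5)$&$11/5$&$11/5$\\
$(3,3,3,3,4)$&$7$&$7$\\
$(3,3,3,3,5)$&$11/5$&$1$\\
\bottomrule
\end{tabular}
\caption{Payments by vertices that keep their charge.}\label{t:pay}
\end{table}

Let $x$ have type $(3,4,4,5)$. It suffices to show that it pays along at most one side of each of its two squares. Otherwise there is a square $xutu'$ with $u$ of type $(3,3,4,11)$ and $u'$ of type $(4,5,N)$, $N\ge17$. Then $t$ lies on the $N$-gon, so $ut$ borders a triangle and not an 11-gon. The third vertex of this triangle sees $11,3,N$, which is not admissible.

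Let $x$ have type $(3,3,3,3,k)$ with $k\in\{4,5\}$. Call its neighbours $x_1,\dots,x_5$, so that its triangles are $\tau_i=xx_ix_{i+1}$. Rule (R4b) can apply only to $\tau_2$ and $\tau_3$. It cannot apply to both, since $x_3$ would have degree 4 and two faces of size at least 7. This settles $k=5$.

Let $k=4$ and suppose that (R1) applies to $xx_1$. Then $\opp(x,\tau_1)$ is an 11-gon, or a triangle with a side on the 11-gon at $x_1$. So $x_2$ is not a $\dia$-vertex. Nor can it have type $(3,3,3,N)$ with $N\ge40$, since that triangle would have a vertex seeing $11,3,N$. Hence (R4b) does not apply to $\tau_2$. The same holds for $xx_5$ and $\tau_3$, so $x$ pays at most 7.
\end{proof}

\section{Analysis of faces with 7 edges}

\begin{lemma}\label{l:7}
Every heptagon has nonnegative charge after Step 2.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of vertices of type $(4,7,7)$, $(4,7,8)$ or $(4,7,9)$. In Step 2 a heptagon $\sigma$ gets $-3/35$ from a $\dia$-vertex, at least $-13/21$ from a vertex of $\mathcal B$, and $3/14$ for a vertex of type $(3,7,k)$ with $k\ge11$. Every other vertex gives at least $12/7$. The two smallest cases are $(3,7,7)$, with $\frac12(\frac{73}7-7)=\frac{12}7$, and $\cyc{3,3,4,7}$, with $\frac{33}7-\frac52$.

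\emph{Case 1: $\sigma$ meets $\mathcal B$.} Along a maximal run of vertices of $\mathcal B$, the 4-sides alternate with 7-, 8- or 9-sides. So the run has at most six vertices, and a vertex next to it gives at least $12/7$. If the run has six vertices, the seventh has type $(4,4,7)$ and gives $89/7>6\cdot13/21$. Otherwise the run has two neighbours, and $24/7>5\cdot13/21$.

\emph{Case 2: $\sigma$ avoids $\mathcal B$ and has a vertex that is not a $\dia$-vertex.} Either some vertex gives $12/7$ or more, or $\sigma$ has a $k$-side with $k\ge11$. In the latter case its charge is at least $3/7-5\cdot3/35=0$.

\emph{Case 3: all vertices of $\sigma$ are $\dia$-vertices.} They give $-3/5$ in total, so it suffices to find one payment under (R4b) or (R5). Call a vertex of type $\cyc{3,5,3,7}$ a \emph{tip}. The other vertices of $\sigma$ are paired by its 5-sides, so the number of tips is odd. If there are three or more, two of them are consecutive. The apex of the side joining them sees $5,3,5$ and pays by (R4b).

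If there is one tip, the faces around $\sigma$ have sizes $3,3,5,i,5,j,5$ with $i,j\in\{3,6\}$. If $i$ or $j$ is 3, the apex of that side sees $3,3,3$. It pays by (R4b) unless it has type $(3,3,3,k)$ with $k\ge8$. In that case each end of the side is joined by a $(3,5)$-edge to a vertex that sees $5,3,k$, and (R5) applies.

If $i=j=6$, consider the pentagon between the two hexagons. The far ends of its two 6-sides are not both $\dia$-vertices, since its fifth vertex would then see $7,5,7$. So (R5) applies again.
\end{proof}

\section{Analysis of faces with 11 edges}\label{s:11}

Let $P$ be an 11-gon. The \emph{excess} of a vertex of $P$ is $3/11$ plus its net contribution to $P$ in Step 2. The \emph{yield} $Y(P)$ is the sum of the excesses and of the payments to $P$ in Step 1. After Step 2 the charge of $P$ is $Y(P)-3$.

The excess is $1/2$ for type $(3,11,11)$ and 0 for the other thin types. For the remaining types it is at least as follows.
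\[
\begin{array}{ccccc}
(3,10,11)&(3,9,11)&(4,5,11)&(3,8,11)&(3,3,3,11)\\
8/5&8/3&16/5&4&4\\[4pt]
(3,7,11)&(3,6,11),\ (4,4,11)&(3,5,11)&(3,4,11)&(3,3,11)\\
11/2&8&51/5&25/2&22
\end{array}
\]
Both ends of a 5-, 9- or 10-side are non-thin. This gives the following lemma.

\begin{lemma}\label{l:nonthin}
If $P$ has non-thin vertices, their total excess is at least $16/5$. It is at least $4$ unless they are just the two ends of a $10$-side.
\end{lemma}

We group thin vertices of $P$ into \emph{blocks}:
\begin{itemize}
\item $\bd$ is a single vertex of type $\cyc{3,4,3,11}$;
\item $\bc$ is the pair of ends of an 11-side;
\item $\ba$ is the pair of ends of a 12- or 13-side;
\item $\bs$ is a pair of thin vertices joined by a 4-side.
\end{itemize}
Each $\bc$ contributes 1 to the yield. A side joining two blocks is a \emph{link}. Links are 3-sides, except that two blocks $\bs$ may be linked by a 6-side. Two blocks $\ba$ are never linked, since no vertex sees two faces of size at least 12.

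Call $P$ \emph{thin} if all its vertices are thin. Its boundary is then a cyclic word in the blocks, with an odd number of letters $\bd$. Call $P$ \emph{regular} if it is thin and its word is
\[
\bd\,\bc\,\ba\,\bc\,\ba\,\bc\qquad\text{or}\qquad\bd\,\bc\,\ba\,\bs\,\ba\,\bc .
\]
The block between the two letters $\ba$ is then its \emph{middle block}. All other 11-gons are \emph{irregular}.

In a thin 11-gon, a \emph{gap} is the possibly empty word between one $\bd$ and the next. A link between $\bd$ and $\bs$ is \emph{narrow} if its apex lies on a face of size at least 8. A gap is \emph{exceptional} if it is a single $\bs$ with two narrow links.

A payment along an edge $xu$ is said to be made \emph{at} $u$. It is credited to the gap containing $u$. If $u$ is a $\bd$, then $x$ is the apex of one of the two links at $u$, and the payment is credited to the gap on that side.

For a vertex $u$ of $P$ of type $\cyc{3,3,4,11}$, let $P,\tau,\mu,\kappa$ be its faces in cyclic order, where $\kappa$ is the square. Let $ux_u$ be the edge between $\tau$ and $\mu$, let $uy_u$ be the edge between $\mu$ and $\kappa$, and put $z_u=|\opp(u,\mu)|$. Thus $x_u$ sees $3,3,z_u$ and $y_u$ sees $4,3,z_u$.

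\begin{lemma}\label{l:links}
In any $11$-gon, the apex of a link between $\ba$ and $\bs$ has type $(3,3,h)$ or $(3,3,3,h)$ and pays at least $1/2$. In a thin $11$-gon the following also hold.
\begin{enumerate}
\item An empty gap receives at least $2$.
\item A block $\bs$ next to a $\bc$ receives at least $2$ at its two vertices.
\item A non-exceptional gap that begins with $\ba$ or $\bs$ receives at least $2$, and at least $5/2$ unless it begins with $\bs\,\bc$. These payments are made at the initial $\bd$, at the first block, or at the vertex after it. None is an (R2) payment across a link between $\ba$ and $\bs$.
\item No two exceptional gaps are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
The apex of a link between $\ba$ and $\bs$ sees $h,3,3$, which gives the first claim.

(1) The apex of the link sees $4,3,4$, and pays at least 1 at each end by (R1).

In (2) and (3), write $\bs=\{u,u'\}$, where $u$ is the vertex next to the given $\bc$ or $\bd$. Let $y'$ be the fourth vertex of the square $\kappa$, besides $u,u',y_u$.

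(2) The vertex $x_u$ sees $11,3,3$, so it pays 2 by (R2) unless $z_u=4$. In that case $y_u$ sees $4,3,4$. It pays $7/2$ unless it has type $\cyc{4,3,4,5}$, when it pays 1. But then $y'$ sees $5,4,3$ or $5,4,6$, and pays at least 1 at $u'$.

(3) If the gap begins with $\ba$, the apex of the first link has type $(3,4,h)$ and pays $7/2$. Suppose that it begins with $\bs$. Then $x_u$ sees $4,3,3$, and it pays at least $5/2$ at $\bd$ unless the link is narrow.

Assume that the link is narrow, so that $8\le z_u\le11$. Either $y_u$ has type $(3,4,z_u)$ and pays $7/2$, or it has type $\cyc{4,3,z_u,3}$. In the second case $y_uy'$ borders a triangle, so $y'$ sees $3,4,6$ or $3,4,3$. It pays $7/2$ unless it has type $\cyc{3,4,3,z}$ with $7\le z\le11$. Then $z=z_{u'}$, and there are four possible types for $x_{u'}$.
\begin{itemize}
\item Type $(3,3,z)$. It pays 2. The vertex of $P$ after $u'$ sees $11,3,z$ and is thin, so $z=11$ and the next block is $\bc$.
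\item Type $(3,3,3,z)$. The next block is $\bs$, and $x_{u'}$ pays 2 at each end of the link.
\item Type $\cyc{4,3,3,z}$. The next block is $\bd$. As the gap is not exceptional, $z=7$, and $x_{u'}$ pays $5/2$.
\item Type $\cyc{5,3,3,7}$. The next vertex of $P$ sees $11,3,5$, so it is not thin. This case does not occur.
\end{itemize}
The (R2) payments used here come from vertices with no face of size 12 or 13, which gives the last assertion.

(4) If both links at a $\bd$ were narrow, the opposite vertex of its square would see $z,4,z'$ with $z,z'\ge8$.
\end{proof}

\begin{lemma}\label{l:thin}
A thin $11$-gon $P$ has $Y(P)\ge3$. If $P$ is irregular and its word, read in some direction, contains $\bc\,\ba\,\bc$ or $\bc\,\ba\,\bs$, then $Y(P)\ge4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:links}, a non-exceptional gap yields at least 2, unless it is a single $\bc$, which yields 1.

With five or more letters $\bd$, at least three gaps are non-exceptional. With three letters $\bd$ there are four other blocks. Some gap then has at least two blocks, and one of the other two gaps is non-exceptional. In both cases $Y(P)\ge3$. If moreover some gap has three or more blocks, then another gap is empty, so $Y(P)\ge4$.

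Now let the word be $\bd X_1X_2X_3X_4X_5$. We apply Lemma~\ref{l:links}(3) from either end; the two sets of payments are disjoint. Up to reversal there are three cases.

\emph{Case $X_1\ne\bc$ and $X_5\ne\bc$.} Then $Y(P)\ge4$.

\emph{Case $X_1=\bc$ and $X_5\ne\bc$.} Then $Y(P)\ge3$, and $Y(P)\ge4$ if there is a second $\bc$. If there is none, the hypothesis of the second claim forces $X_2X_3=\ba\,\bs$, and $Y(P)\ge1+\frac12+\frac52=4$.

\emph{Case $X_1=X_5=\bc$.} If $X_2=X_4=\ba$, then $P$ is regular and $X_3$ contributes at least 1. Otherwise there are four letters $\bc$, or some $\bs$ is next to a $\bc$. Either way $Y(P)\ge4$.
\end{proof}

\section{Analysis of faces with 12 or 13 edges}\label{s:13}

Every vertex that passes charge to a 12-gon makes a nonnegative net contribution, so 12-gons end with nonnegative charge.

Let $\sigma$ be a 13-gon. Define the excess of a vertex as $8/13$ plus its net contribution to $\sigma$. The charge of $\sigma$ after Step 2 is the total excess minus 8. The types
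\[
(3,11,13),\ (3,10,13),\ (3,9,13),\ (4,5,13),\ (3,8,13),\ (3,7,13)
\]
have excess $0,\frac35,\frac53,\frac{11}5,3,\frac92$ respectively. Each of them lies on exactly one 3- or 4-side of $\sigma$. As 13 is odd, $\sigma$ has a vertex of one of the remaining types: $(3,k,13)$ with $k\le6$, $(4,4,13)$ or $(3,3,3,13)$. We call such vertices \emph{odd}. An odd vertex has excess at least 6, so the charge of $\sigma$ is at least $-2$.

Suppose that the charge is negative. Then the other twelve vertices have total excess less than 2, so they have types $(3,k,13)$ with $9\le k\le11$. The odd vertex therefore lies on two 3-sides. Its type is $(3,3,3,13)$, because $(3,3,13)$ has excess at least 21. The twelve vertices are paired by six sides, and these are 11-sides, except that one may be a 10-side.

We call any 13-gon of this shape \emph{critical}, and \emph{perfect} if all six sides are 11-sides.

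Let an 11-gon $P$ share a side with a critical 13-gon. The two vertices of $P$ just before and just after the ends of this side are its \emph{flanks}. A flank has type $(3,11,11)$ or $(3,10,11)$, or it is adjacent to the odd vertex and sees $11,3,3$. In the last case there are two possibilities.
\begin{itemize}
\item It has type $\cyc{3,3,4,11}$, and the odd vertex pays $1/2$ at it.
\item It has type $(3,3,11)$ or $(3,3,3,11)$, and excess at least 8. Indeed a flank of type $(3,3,3,11)$ pays nothing, since both its $(3,3)$-edges lead to vertices with three triangles.
\end{itemize}

Let $\sigma$ be perfect, and let $P_1,\dots,P_6$ be the 11-gons along it, starting and ending next to the odd vertex. For $1\le i\le5$, the faces $P_i$ and $P_{i+1}$ share a side that starts at the apex of the 3-side of $\sigma$ between them. There is a triangle at the other end of this shared side. Let $g_i$ be the face across the third side of that triangle.

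The two flanks adjacent to the odd vertex lie on a common triangle with it. Hence:
\begin{equation}\label{e:square}
\parbox{0.85\textwidth}{if one of these two flanks has type $\cyc{3,3,4,11}$, then so has the other, and their common square has opposite sides on $P_1$ and $P_6$.}
\end{equation}
Call the side of $\sigma$ on $P_i$ \emph{lonely} if $P_i$ is irregular and the other five $P_j$ are regular.

\begin{lemma}\label{l:around}
If at least five of the $P_i$ are regular, then $g_1,g_3,g_5$ are squares and $g_2,g_4$ have size $12$ or $13$. If the side on $P_i$ is lonely, then the boundary of $P_i$ reads
\begin{equation}\label{e:lonely}
v\;\bc\;\ba\;X\;\ba\;v_1\,v_2 .
\end{equation}
Here the first $\ba$ is the lonely side, $X\in\{\bc,\bs\}$, the vertex $v$ sees $11,3,4$, and $v_1,v_2$ are the two remaining vertices.
\end{lemma}

\begin{proof}
Suppose that $P_i$ is regular. If $2\le i\le5$, one of $g_{i-1},g_i$ is a square and the other has size 12 or 13. If $i=1$, then $g_1$ is a square, and if $i=6$, then $g_5$ is a square. Working inwards from both ends gives the first claim. It also gives \eqref{e:lonely} for $2\le i\le5$, with $X=\bc$.

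Let $i=1$; the case $i=6$ is symmetric. The middle block of $P_6$ is $\bs=\{u,u'\}$, where $u$ is a flank of $\sigma$. By \eqref{e:square}, $y_u$ and $y_{u'}$ are consecutive on $P_1$. The vertex $x_{u'}$ has type $(3,3,h)$ or $(3,3,3,h)$. The first is impossible, as $y_{u'}$ would lie on an 11-gon, a square and an $h$-gon. So $y_{u'}$ has type $\cyc{3,3,4,11}$, and the next vertex of $P_1$ sees $11,3,h$. This is \eqref{e:lonely} with $X=\bs$.
\end{proof}

A \emph{rosette} is a square whose four vertices have type $\cyc{3,4,3,11}$. A perfect 13-gon is \emph{rigid} if all six $P_i$ are regular and $g_1,g_3,g_5$ are rosettes.

\subsection*{Step 3} Across each side shared with a critical 13-gon $\sigma$, an 11-gon $P$ sends:
\begin{itemize}
\item $2/5$ if the side has a flank of type $(3,10,11)$;
\item $1$ if $\sigma$ is perfect, $P$ is irregular and the side is not lonely;
\item $2$ if the side is lonely;
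\item $1$ if $\sigma$ is perfect, $P$ is regular and its $\bd$ has a neighbour of type $(3,4,11)$.
\end{itemize}

\begin{lemma}\label{l:13}
After Step 3, a rigid $13$-gon has charge at least $-2$, and every other $13$-gon has nonnegative charge.
\end{lemma}

\begin{proof}
Only critical 13-gons need checking. Let $\sigma$ have a 10-side. If this is the first or the last of its six paired sides, the odd vertex pays at most once by (R2). Then $\sigma$ has at least $-3/10$ and receives $2/5$. Otherwise $\sigma$ has at least $-4/5$ and receives $2/5$ twice.

A perfect 13-gon with some irregular $P_i$ receives at least 2. Suppose that all $P_i$ are regular, and let $i\in\{1,3,5\}$. Two adjacent vertices of the square $g_i$ are the letters $\bd$ of $P_i$ and $P_{i+1}$, and the other two see $4,3,11$. Either $g_i$ is a rosette, or the side joining those two borders an 11-gon. In the latter case both have type $(3,4,11)$, and $\sigma$ receives 1 from each of $P_i$ and $P_{i+1}$.
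\end{proof}

\begin{lemma}\label{l:11}
After Step 3, every $11$-gon has nonnegative charge.
\end{lemma}

\begin{proof}
Let $S$ be the total sent by an 11-gon $P$. We need $Y(P)\ge3+S$, and by Lemmas~\ref{l:nonthin} and~\ref{l:thin} we may assume $S>0$. Note that $P$ has at most three 13-sides. If $P$ is regular, then $S\le2$, and its $\bd$ has received $7/2$ in addition to the yield 3 found above. So let $P$ be irregular.

\emph{Case 1: no side is lonely and $P$ is not thin.} Here $S\le3$, so we may assume that no vertex has excess 8 or more. A side that sends 1 then has two thin flanks, and a side that sends $2/5$ has one. Each thin flank adds $1/2$ to the yield and belongs to just one side. Together they cover $S$, and Lemma~\ref{l:nonthin} covers the remaining 3.

\emph{Case 2: no side is lonely and $P$ is thin.} Each side that sends charge is the $\ba$ of a subword $\bc\,\ba\,\bc$ or $\bc\,\ba\,\bs$. If there is one such side, Lemma~\ref{l:thin} applies. There is no room for three. If there are two, their subwords share a block. As $P$ is irregular, its word is $\bd\,\bc\,\ba\,\bc\,\ba\,\bs$ or $\bd\,\bs\,\ba\,\bc\,\ba\,\bs$. Lemma~\ref{l:links} gives $Y(P)\ge2+\frac12+\frac52=5$ for the first and $Y(P)\ge7$ for the second.

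\emph{Case 3: some side is lonely.} Use \eqref{e:lonely}. If $v$ has type $(3,4,11)$, then $Y(P)\ge25/2$ and $S\le6$. So assume that $v$ is a $\bd$.

The pair $v_1v_2$ is not an $\ba$, and it is not a $\bc$ because $P$ is irregular. If the second $\ba$ were lonely, \eqref{e:lonely} applied to it would make $v_1v_2$ a $\bc$. Hence $S\le3$. The blocks $\bc$ and $X$ contribute at least 2 to the yield. There are four subcases.
\begin{itemize}
\item $v_1v_2$ is a 10-side. Then $S\le2+\frac25$. The apex of $v_2v$ sees $10,3,4$ and pays at least $1/5$ at $v$. So $Y(P)\ge2+\frac{16}5+\frac15=3+2+\frac25$.
\item $P$ is not thin, and $v_1v_2$ is not a 10-side. Then $Y(P)\ge6$ by Lemma~\ref{l:nonthin}.
\item $v_1v_2=\bd\,\bd$. There are two empty gaps, so $Y(P)\ge6$.
\item $v_1v_2=\bs$. Then $Y(P)\ge2+\frac12+\frac52=5$, which suffices unless the second $\ba$ lies on a perfect 13-gon. In that case \eqref{e:square} shows that, for $u=v_2$, the vertex $y_u$ sees $11,4,3$. Either $y_u$ has type $(3,4,11)$, or $z_u=3$ and $x_u$ has type $(3,3,3,4)$ or $(3,3,3,3,4)$. In both cases there is a payment of $7/2$, so $Y(P)\ge2+\frac12+\frac72=6$.\qedhere
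\end{itemize}
\end{proof}

\section{Analysis of faces with at least 14 edges}\label{s:N}

Let $\sigma$ have size $N\ge14$ and put $\lambda=96/N-1$. The net contribution of a vertex to $\sigma$ in Step 2 is at least $\lambda+\varepsilon$, with $\varepsilon$ as follows.
\[
\begin{array}{cccc}
(3,3,N)&(3,4,N)&(3,5,N)&(3,6,N),\ (4,4,N),\ (3,3,3,N)\\
16&8&11/5&0
\end{array}
\]
\[
\begin{array}{ccccc}
(3,7,N)&(3,8,N)&(3,9,N)&(3,10,N)&(4,5,N)\\
-5/2&-4&-16/3&-32/5&-24/5
\end{array}
\]

\begin{lemma}\label{l:N}
If $14\le N\le36$, then $\sigma$ ends with nonnegative charge.
\end{lemma}

\begin{proof}
Here $\lambda\ge5/3$. A vertex of type $(3,k,N)$ with $k\ge7$ contributes at least $-5/6$, which we assign to its 3-side. Every other vertex on a 3-side can give $5/6$ to each of its one or two 3-sides. If both ends of a 3-side are of the first kind, its apex pays at least 2 by (R4a). So every 3-side has a nonnegative total.

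The only other negative contributions come from type $(4,5,N)$ with $17\le N\le19$, and each is more than $-3/4$. For these $N$ we have $\lambda>4$. We assign each such vertex to its 5-side. If the other end of that side has type $(3,5,N)$, it covers the loss and still has more than $\lambda$ to spare.

If both ends have type $(4,5,N)$, the faces around the pentagon have sizes $N,4,i,j,4$. One of $i,j$ is at most 6, say $i$. The vertex that sees $4,5,i$ then pays $11/10$ by (R3). The total for this side is positive if $N\le18$, and more than $-2/5$ if $N=19$.

A 19-gon has at most nine 5-sides, so it loses less than $18/5$ in this way. By parity, not all its vertices have type $(4,5,19)$. So if one has, there is also a vertex of type $(4,4,19)$, $(3,4,19)$ or $(3,5,19)$, and it has at least $\lambda>4$ to spare.
\end{proof}

\begin{lemma}\label{l:large}
A large face ends with charge at least $-8$.
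\end{lemma}

\begin{proof}
Let $m$ be the number of 7-sides of $\sigma$. Its charge is at least $96-N-5m+\gamma$, where $\gamma$ is the sum of the positive values $\varepsilon$ and of the payments under (R4).

The 7-sides cut the boundary into $m$ arcs, each beginning and ending with a 3-side. Let $t$ be the number of arcs of length 1, so that $3m\le N+t$. The apex of such an arc has type $(3,7,7)$ and pays 7. If $t\ge1$, then
\[
N+5m-7t\le\tfrac13(8N-16t)\le104,
\]
as required. If $t=0$, then $m\le13$, and $N+5m\le104$ unless $m=13$ and $N\in\{40,41\}$.

In this last case we show that $\gamma\ge N-39$, which suffices. The arc lengths $\ell$ satisfy $\ell\ge2$ and $\sum(\ell-2)=N-39$. So it is enough that each arc of length $\ell\in\{3,4\}$ contributes at least $\ell-2$ to $\gamma$.

This is clear if the arc has a vertex with $\varepsilon>0$. Otherwise it consists of 3-sides and 6-sides. If it has a 6-side, the apex of its first or last side has type $(3,6,7)$ and pays 2.

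If it has only 3-sides, its inner vertices have type $(3,3,3,N)$, and the apex of each of its $\ell-2$ inner sides sees $3,3,3$. This apex does not have type $(3,3,3,k)$ with $k\ge8$, since the apex of a neighbouring end side would then have faces $7,3,3,k$. So it pays 1 by (R4b).
\end{proof}

Proposition~\ref{p:first} now follows from \eqref{e:sum} and Lemmas~\ref{l:keep}, \ref{l:7}, \ref{l:13}, \ref{l:11}, \ref{l:N} and~\ref{l:large}.

\section{A second count of the curvature}\label{s:second}

Let $\widehat K(v)$ be the curvature computed after replacing every entry 11 or 13 in the type of $v$ by 12. Then $\widehat K\ge0$, with equality exactly at the thin vertices, and
\begin{equation}\label{e:hat}
2=\frac{f_{11}}{12}+\sum_v\widehat K(v)-\frac{f_{13}}{12}.
\end{equation}
Define the \emph{share} of a vertex on a heptagon as $\widehat K(v)$, halved if its type contains two entries 7.

\begin{lemma}\label{l:share}
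Let a heptagon have $j\ge1$ sides on large faces. The shares of its vertices that are not on large faces add up to at least $j/21$. Equality requires that $j=1$ and that these five vertices are $\dia$-vertices.
\end{lemma}

\begin{proof}
Suppose that, besides an $N$-side with $N\ge37$, there is a $k$-side with $k\ge20$. Both are flanked by 3-sides, and no triangle touches both of the two big faces along its sides. So $j\le2$, and the heptagon has consecutive sides with faces of sizes $N,3,3,k$.

Let $v$ be the vertex between the two 3-sides. If it had type $\cyc{3,7,3,i}$ with $i\in\{4,5\}$, the $i$-gon would also have consecutive neighbours of sizes $N,3,3,k$. For $i=4$ its last vertex would see $N,4,k$. For $i=5$ its last side would be a 3-side whose apex sees $N,3,k$. Hence $v$ has type $(3,3,7)$ or $(3,3,3,7)$, and its share is at least $1/7>2/21$.

Otherwise $j=1$ and the other five vertices have no face of size 20 or more. If one of them is in $\mathcal B$, take a vertex next to a maximal run in $\mathcal B$, as in Lemma~\ref{l:7}. It lies on a 4-, 7-, 8- or 9-side and is not in $\mathcal B$, so its share is at least $5/84>1/21$. If none is in $\mathcal B$, each share is at least $1/105$, with equality only for $\dia$-vertices.
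\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:second}]
On a large face of size $N$, a vertex of type $(3,7,N)$ has $\widehat K=1/N-1/42$, and every other vertex has $\widehat K\ge1/N$. So a large face with $m$ 7-sides carries at least $1-m/21$. By Lemma~\ref{l:share}, the vertices on large faces and on the adjacent heptagons carry at least $r$ in total.

Each 13-gon has an odd vertex, with $\widehat K\ge1/12$. It lies on no heptagon, no large face and no other 13-gon. Thus \eqref{e:hat} gives $2\ge f_{11}/12+r$.
\end{proof}

The proof also shows that $f_{11}+12r=24$ implies the following.
\begin{itemize}
\item[(E1)] Every vertex is thin, or a $\dia$-vertex, or has type $(3,6,k)$, $(4,4,k)$ or $(3,3,3,k)$ with $k=13$ or $k\ge37$, or has type $(3,7,k)$ with $k\ge37$.
\item[(E2)] Every 13-gon has exactly one odd vertex.
\item[(E3)] Every heptagon has one side on a large face and five $\dia$-vertices.
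\end{itemize}

\begin{lemma}\label{l:ring}
If $r\ge2$ and $V>82$, then $G=R_{39}$.
\end{lemma}

\begin{proof}
We have $r=2$, $f_{11}=0$ and (E1)--(E3). There are no thin vertices, and hence no 13-gons. As $V>82$, some vertex is not on a large face. It is a $\dia$-vertex, so there is a heptagon.

Let $\sigma$ be the large face next to a heptagon, and let $uu'$ be the 3-side of $\sigma$ that follows their common side. The apex of $uu'$ is a $\dia$-vertex, so $u'$ does not have type $(3,6,N)$ or $(3,7,N)$. Thus $u'$ has type $(3,3,3,N)$, the apex has type $\cyc{7,3,3,5}$, and the middle triangle at $u'$ borders a pentagon. The apex of the next side of $\sigma$ sees $5,3,3$, so it has type $\cyc{5,3,3,7}$. Therefore the side after that is a 7-side again.

So the faces around $\sigma$ repeat the pattern $7,3,3$, and $N=39$. A ring of 13 heptagons and 13 pentagons surrounds $\sigma$ and its adjacent triangles.

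The faces around each of these heptagons have sizes $39,3,5,i,j,5,3$, where $i,j\in\{3,6\}$. The vertex that sees $i,7,j$ is a $\dia$-vertex, so $i=j=3$ and it is a tip. It follows that the faces around each pentagon have sizes $3,7,3,3,7$, and that it too has a tip. Consecutive tips along the ring are joined by a pair of triangles with a common edge. These pairs form a closed chain of 26 rhombi.

Across each tip, a pentagon faces a heptagon. By (E3), the same description applies to the heptagons on the other side of the chain. So the faces of $G$ are glued by the rule that defines $R_{39}$. This gives a covering map $R_{39}\to G$, which is an isomorphism because the sphere is simply connected.
\end{proof}

\section{Flowers and conclusion}\label{s:flowers}

A \emph{flower} is one of the rosettes $g_1,g_3,g_5$ of some rigid 13-gon. Let $\varphi$ be the number of flowers. The four 11-gons at the vertices of a flower are its \emph{petals}.

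Consecutive petals share a side. At the far end of that side is a triangle, and the face across the third side of this triangle fills the \emph{notch} between the two petals. If either petal is regular, this face has size 12 or 13. Every flower has two consecutive regular petals. Hence every petal contains $\bc\,\bd\,\bc\,\ba$ in some direction, with the $\bd$ on the flower.

\begin{lemma}\label{l:petals}
$f_{11}\ge4\varphi$.
\end{lemma}

\begin{proof}
We show that an 11-gon has at most one such $\bd$. Two of them would cut the other nine vertices into two arcs, each beginning and ending with a $\bc$. An arc that begins with $\bc\,\ba$ has at least six vertices, so the other arc is a single $\bc$. The long arc then has seven vertices and begins with $\bc\,\ba$ from both ends. But such an arc has either six vertices or at least eight.
\end{proof}

A \emph{bridge} consists of two regular petals whose middle blocks are the same 11-side, or are opposite sides of the same square. We regard it as an edge joining their flowers, drawn through the two petals. Each flower thus has four cyclically ordered slots for edges, separated by its four notches.

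In a plane graph made of bridges, consider a facial walk of length $k$ whose corners are all single notches. It runs around one face of $G$, of size 12 or 13. This face has $2k$ sides on petals and one 3-side at each notch. It has one 3-side at each bridge of kind $\bc$, and two at each bridge of kind $\bs$, as in the proof of Lemma~\ref{l:around}. So if $k'$ of the bridges are of kind $\bs$, then
\begin{equation}\label{e:notch}
4k+k'\in\{12,13\},\qquad\text{and in particular } k\ge3 .
\end{equation}

\begin{lemma}\label{l:T}
If $p\ge1$ then $\varphi\ge3$. If $p\ge5$ then $\varphi\ge6$.
\end{lemma}

\begin{proof}
A rigid 13-gon has the three bridges $P_2P_3$, $P_4P_5$ and $P_6P_1$. Let $T$ be the plane multigraph formed by the flowers and all these bridges. Each rigid 13-gon gives a \emph{marked} triangular face of $T$, whose corners are notches.

There are no loops. A loop in adjacent slots contradicts \eqref{e:notch}. A loop in opposite slots has only one slot on each side. So the other two sides of a marked triangle on it would be the same edge, and the third corner would not be a notch. This proves the first claim.

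Suppose that $p\ge5$ and $\varphi\le5$. There are at least 15 marked notches. If no flower has four of them, then $p=\varphi=5$ and every flower has three. Then $T$ is 4-regular with 10 edges, so it has at least seven facial walks. The unmarked walks have total length 5, and one of them contradicts \eqref{e:notch}.

So some flower $v$ has four marked notches. It is the centre of a wheel with spokes $e_i=vn_i$ and rim edges $\rho_i=n_in_{i+1}$, with indices modulo 4. At $n_i$, the edges $\rho_{i-1}$ and $\rho_i$ fill the two slots next to $e_i$.

If $n_1=n_3$, then $e_1$ and $e_3$ fill opposite slots there. This forces $\rho_1=\rho_3$ and $n_2=n_4$. The closed curves $e_1e_3$ and $e_2e_4$ would then cross exactly once, which is impossible. Similarly $n_2\ne n_4$.

Hence $v,n_1,\dots,n_4$ are distinct, and they are all the flowers. A fifth marked triangle has its corners on the rim. At each corner it has one rim edge and one edge that is not on the rim. These two kinds of sides cannot alternate around a triangle.
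\end{proof}

\begin{lemma}\label{l:cube}
If $\varphi\ge1$ and $4\varphi+12r\ge24$, then $G=Q(M)$ for some matching $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:petals} and Proposition~\ref{p:second}, every 11-gon is a petal and (E1)--(E3) hold. By (E1), every 11-gon is thin, and only type $(3,3,3,13)$ pays under (R1) or (R2). Lemma~\ref{l:links} now shows that there are no empty gaps and no links between $\bc$ and $\bs$. It also shows that every non-exceptional gap begins and ends with $\bc$.

The gap of a petal that begins with $\bc\,\ba$ thus has at least three blocks. As no gap is empty, the petal has only one $\bd$. So it is regular or has the word $\bd\,\bc_1\,\ba\,\bc_2\,\bc_3\,\bc_4$, where the indices just label the four letters $\bc$.

Suppose that $P$ has this last word, and let $P'$ and $P''$ be the 11-gons across $\bc_2$ and $\bc_3$. In $P'$, the side shared with $P$ lies between an $\ba$ and a $\bc$. So $P'$ has the same word, and its $\bc_3$ is shared with $P''$. In $P''$, the sides shared with $P$ and $P'$ are consecutive blocks, and each has a $\bc$ on both sides. This gives four consecutive letters $\bc$, which none of the three words contains. Hence all 11-gons are regular.

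Every middle block belongs to a bridge. This is clear for $\bc$. For a vertex $u$ of a middle block $\bs$, the vertex $x_u$ has type $(3,3,3,13)$. So $y_u$ sees $4,3,3$, and by (E1) it has type $\cyc{3,3,4,11}$. The opposite side of the square is therefore also a middle block.

The flowers and all the bridges form a 4-regular plane graph, and all its facial walks have length 3 by \eqref{e:notch}. A component of it is thus an octahedron. The faces of $G$ that belong to its flowers, bridges and notches form a closed surface, so they make up all of $G$.

By \eqref{e:notch}, each triangle of the octahedron has at most one bridge of kind $\bs$. These bridges form a matching $M$ in the dual cube, and $G=Q(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V>200$. Proposition~\ref{p:first} gives $2p+8r\ge9$. If $r\ge2$, then $G=R_{39}$ by Lemma~\ref{l:ring}. Otherwise $r=1$ and $p\ge1$, or $r=0$ and $p\ge5$. In both cases Lemma~\ref{l:T} gives $\varphi\ge1$ and $4\varphi+12r\ge24$. So $G=Q(M)$ by Lemma~\ref{l:cube}, and $|M|\ge3$ since $V=192+4|M|$. The existence and the number of these graphs are checked in Section~\ref{s:ex}.
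\end{proof}

\section{The number of faces and edges}\label{s:faces}

\begin{proof}[Proof of Theorem~\ref{faces}]
Start instead from the charges
\[
w^*(v)=91K(v)-\tfrac12(\deg v-2),\qquad\sum_vw^*(v)=182-E+V=184-F .
\]
Omit Step 3, and run Steps 1 and 2 with these changes.
\begin{itemize}
\item In (R1), the amounts $7/2$ and $5/2$ become 2, and $1/5$ becomes 0.
\item In (R3), the amount becomes 1.
\item Type $(3,11,13)$ passes all its charge to its 13-gon.
\item The amount sent across a 7-side becomes $2/3$.
\end{itemize}
We check that all final charges are nonnegative.

\emph{Vertices that keep their charge.} All have $w^*>0$. Type $(3,3,3,3,5)$ has $w^*=23/15$ and pays at most 1. Any other paying type with $K<1/12$ has $w^*\ge61/30$ and pays at most 2. Type $(3,3,4,4)$ has $w^*>14$ and pays at most 8. The remaining types have $w^*>6$ and pay at most 6.

\emph{Heptagons.} A $\dia$-vertex gives at least $-2/15$, a vertex of $\mathcal B$ at least $-5/36$, and a vertex of type $(3,7,k)$ with $k\ge11$ gives $1/3$. Any other vertex gives at least $5/3$, which covers all losses. In the cases of Lemma~\ref{l:7} that have no such vertex, the charge is at least $\frac23-5\cdot\frac2{15}=0$ or $1-7\cdot\frac2{15}>0$.

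\emph{11-gons.} Define the excess by adding $41/132$, so that we need a yield of $41/12$. All excesses are nonnegative. Types $(3,9,11)$ and $(3,10,11)$ come in pairs and have excess above 2. All other non-thin types have excess above $7/2$.

For a thin 11-gon, the proof that $Y(P)\ge3$ is still valid with the new amounts, and each $\bc$ now contributes $3/2$ instead of 1. So the yield is at least $7/2$ if there is a $\bc$. If there is none, the yield is at least 4, coming from two non-exceptional gaps or from the two ends of the only gap.

\emph{12- and 13-gons.} The only negative contribution is $-13/33$, from type $(3,11,13)$. A 13-gon has at most twelve such vertices, and an odd vertex gives at least $5>12\cdot13/33$.

\emph{Faces of size $14\le N\le39$.} A vertex of type $(3,k,N)$ with $k\ge7$ contributes at least $-2/3$. Every other vertex on a 3-side can give $2/3$ to each of its 3-sides. So the 3-sides are nonnegative as in Lemma~\ref{l:N}. The only other negative type is $(4,5,19)$, with $w^*>-0.27$. On each 5-side it is covered by (R3) or by a vertex of type $(3,5,19)$.

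\emph{Faces of size $N\in\{40,41\}$.} In the notation of Lemma~\ref{l:large}, the charge is at least $91-N-4m+\gamma$. A vertex of type $(3,3,N)$, $(3,4,N)$ or $(3,5,N)$ still adds more than 2 to $\gamma$. If $t\ge1$, then $N+4m-7t\le\frac13(7N-17t)\le90$. If $t=0$ and $m\le12$, then $N+4m\le89$. If $t=0$ and $m=13$, then $\gamma\ge N-39$ as before.

Hence $F\le184$. With Theorem~\ref{main} this gives $E=V+F-2\le390$, and equality requires $V=208$ and $F=184$. Of the three graphs with 208 vertices, $R_{39}$ has 184 faces and the other two have 130.
\end{proof}

\section{The exceptional graphs}\label{s:ex}

\subsection*{The graph $R_{39}$}
This is the graph of Ghidelli \cite{Gh} and Oldridge \cite{Ol}. Take a closed chain of 26 rhombi, each made of two triangles, with consecutive rhombi touching at their acute vertices (the tips). At each tip attach a pentagon on one side of the chain and a heptagon on the other, each along two edges of the chain. Do this so that pentagons and heptagons alternate on each side, and consecutive ones share an edge.

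Each pentagon now has one free side, and each heptagon has three. Put a triangle on the free side of each pentagon. Join its new vertex by an edge to each of the two neighbouring heptagons, so as to create two more triangles. This leaves a 39-gon on each side of the chain.

The vertex types are $(3,3,5,7)$, $(3,7,39)$ and $(3,3,3,39)$. The graph has 208 vertices, 390 edges and 184 faces.

\subsection*{The graphs $Q(M)$}
Replace each vertex of the cube by a hexagon, with the three edges attached at alternate vertices. In each face of the cube, add a new vertex and join it to the four unused hexagon vertices on that face.

Now replace each of the 48 vertices of degree 3 by a triangle. Replace each of the six vertices of degree 4 by a square with a triangle on each side, attaching the four edges at the apexes. The result is $Q(\emptyset)$. It has 192 vertices and 110 faces, including eight 12-gons and twenty-four regular 11-gons.

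Each edge of the cube has become an edge joining two triangles, whose opposite sides lie on 12-gons. For each edge in the matching $M$, widen this edge into a square. The two triangles become quadrilaterals. Subdivide the side of each quadrilateral on its 12-gon, and join the new vertex to the two opposite vertices of the quadrilateral.

This adds four vertices and five faces, and turns two 12-gons into 13-gons. All vertices of the resulting graph $Q(M)$ are thin or have type $(3,3,3,13)$. So it is a PCC graph with $192+4|M|$ vertices and $110+5|M|$ faces. For $|M|=2$ it has 200 vertices. The examples of Nicholson and Sneddon \cite{NS} with faces of sizes $3,4,11,13$ belong to the case $|M|=4$.

The cube and $M$ can be recovered from the bridges of $Q(M)$. So the graphs $Q(M)$ correspond to matchings up to symmetries of the cube. There are two classes of perfect matchings: four parallel edges, or two parallel pairs in different directions. A matching of size 3 misses two vertices, which are adjacent or antipodal. The adjacent case gives two classes, according to whether the three edges are parallel, and the antipodal case gives one. Together with $R_{39}$, these are the six graphs of Theorem~\ref{main}.

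\begin{proof}[Proof of Corollary~\ref{proj}]
The lift of a projective PCC graph has an involution with no fixed point on the sphere. For $R_{39}$ there is exactly one such automorphism: it moves the chain by 13 rhombi and exchanges its two sides.

For $Q(M)$, such an involution must induce the antipodal map of the cube, and so $M$ must be antipodally invariant. Among the matchings of size 3 or 4, this holds only for four parallel edges. Two antipodal edges give a projective graph with 100 vertices. These quotients are simple graphs, since no vertex is within distance 2 of its image.
\end{proof}

Proposition~\ref{p:first} also shows that a planar PCC graph with no 13-gon and no large face has at most 192 vertices, and $Q(\emptyset)$ attains this bound. We do not know whether every planar PCC graph with $193\le V\le200$ is of the form $Q(M)$.

\end{document}
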